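\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Eucl}{\mathrm{Eucl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[A short proof of stability for the positive mass theorem]
{A short proof of stability for the positive mass theorem in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of C. Dong and A. Song, conjectured by G. Huisken and T. Ilmanen. Complete asymptotically flat $3$-manifolds with nonnegative scalar curvature and mass tending to $0$ converge to $\R^3$ in the pointed measured Gromov-Hausdorff topology, once subsets with small boundary area are removed. The almost quadratic bound for this area is included. Starting from the mass inequality of Bray-Kazaras-Khuri-Stern, the proof consists of one application of the Euclidean Sobolev inequality and an averaging argument over line segments. It also yields a scale invariant estimate for the distance between any two points.
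\end{abstract}

\maketitle

\section{Introduction}

The Positive Mass Theorem of Schoen-Yau \cite{SY79} (see also \cite{Witten81,HI01,BKKS22}) singles out Euclidean space among complete asymptotically flat $3$-manifolds with nonnegative scalar curvature: in any other such manifold, every end has positive ADM mass. Small mass, however, does not force Gromov-Hausdorff closeness to $\R^3$, since thin and deep wells cost very little mass \cite{LS14}. Huisken-Ilmanen \cite[Section 9]{HI01} conjectured that closeness is restored after cutting along a surface of small area. This was established by Dong-Song in the following form.

\begin{thm}[{\cite[Theorem 1.3]{DS25}}]\label{main}
Consider complete asymptotically flat $3$-manifolds $(M_i,g_i)$ with nonnegative scalar curvature, each with a chosen end of mass $m(g_i)$, and assume $m(g_i)\to0$. Then there are open sets $Z_i\subset M_i$ with smooth compact boundary such that
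\begin{enumerate}
\item the chosen end lies in $M_i\setminus Z_i$,
\item $\Area(\partial Z_i)\to0$,
\item for arbitrary points $p_i\in M_i\setminus Z_i$, we have the pointed measured Gromov-Hausdorff convergence
$$(M_i\setminus Z_i,\hat d_{M_i\setminus Z_i},p_i)\to(\R^3,d_{\Eucl},0).$$
\end{enumerate}
If all the masses are positive and $\xi:(0,\infty)\to(0,\infty)$ is a given continuous function with $\lim_{x\to0^+}\xi(x)=0$, one can also arrange that for all large $i$,
$$\Area(\partial Z_i)\le \frac{m(g_i)^2}{\xi(m(g_i))}.$$
\end{thm}

Here and below, for a subset $X$ of a Riemannian manifold, $\hat d_X(x,y)\in[0,\infty]$ is the infimum of the lengths of paths from $x$ to $y$ which stay in $X$.

Our aim is to give a simpler proof of Theorem \ref{main}. We deduce it from an estimate for a single manifold, whose mass need not be small. By a \emph{region} we mean a closed subset which is a smooth $3$-dimensional submanifold with compact, possibly empty, boundary.

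\begin{thm}\label{quant}
Let $(M,g)$ be a complete asymptotically flat $3$-manifold with nonnegative scalar curvature, with a chosen end of mass $m>0$. Let $0<\epsilon\le\frac12$ and $r:=m/\epsilon^2$. Then there are a region $E\subset M$ containing the end and a diffeomorphism $\bu$ from $E$ onto a region $Y\subset\R^3$ such that, for a universal constant $C$,
\begin{enumerate}
\item $(1-\epsilon)g\le\bu^*g_{\Eucl}\le(1+\epsilon)g$ on $E$,
\item $\Area(\partial E)\le Cr^2$ and $\Vol(\R^3\setminus Y)\le Cr^3$,
\item $\hat d_Y(x,y)\le|x-y|+Cr$ for all $x,y\in Y$.
\end{enumerate}
\end{thm}

Before \cite{DS25}, stability was known under additional hypotheses, such as rotational symmetry \cite{LS14}, or uniform asymptotics with or without a Ricci lower bound \cite{KKL21,Dong24}. The proof in \cite{DS25} has two steps. The first finds a level set of small area, by a symmetrization argument of Poincar\'e-Faber-Szeg\"o type. The second repairs the length metric, by dividing $\R^3$ into cubes and studying a planar slice of each. Dong extended the second step to all dimensions by induction \cite[Appendix]{Dong25}. Wang-Zhang \cite{WZ26} recently obtained stability in all dimensions from a new Hessian estimate; they then adapt the first step and quote Dong's version of the second. We keep the division into two steps, and replace each by a direct argument. No result of these papers is used.

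\subsection*{Outline of proof}
As in \cite{Dong24,DS25}, we consider the harmonic coordinate map $\bu$ and a function $F$ measuring how far $d\bu$ is from an isometry. Where $F$ is small, the inequality of Bray-Kazaras-Khuri-Stern \cite{BKKS22} bounds its Dirichlet energy by the mass. It was the insight of \cite{DS25} that this is a capacity bound, and so leads to an area of order $m^2$. The obstacle is that $M$ has no uniform Sobolev inequality and $\bu$ need not be injective.

In Section \ref{sec3}, we move the problem to $\R^3$ before choosing any level set. We take a bump function around $\{F=\epsilon^2\}$ and sum its square over the fibers of $\bu$. The result is a smooth compactly supported function on $\R^3$, and by the usual Sobolev inequality one of its level sets $\Sigma$ has area at most $Cr^2$. Over the outside of $\Sigma$, the restriction of $\bu$ to $\{F\le\epsilon^2\}$ is a covering with one sheet. Summing a test function over fibers is a device from the theory of quasiregular maps (see e.g. \cite{Martio70}), and is a smooth counterpart of the counting function in \cite[Lemma 3.2]{DS25}.

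In Section \ref{sec4}, we regard $\Sigma$ as opaque, and call a point good if it sees two thirds of a ball around it, of radius comparable to $r$. The points which are not good have volume at most $Cr^3$. Any two good points are joined by three segments, of which the middle one is parallel to the direct segment and the other two are short. A neighborhood of the good points is the desired set $Y$. Two ideas here are borrowed from \cite[Lemmas 4.5 and 4.7]{DS25}: choosing an intrinsic neighborhood by the coarea formula, and translating a segment off a surface of small area. Visibility takes the place of the cubes, the planar slices, the connecting tubes and the hierarchy of scales used there.

\section{Preliminaries}

\subsection{Notations}
The letter $C$ stands for universal constants. Closed surfaces are smooth, compact and embedded, and may be empty or disconnected. A set contains an end if it contains all points far enough out in that end. We write $[x,y]$ for a segment and $B(x,s)$ for an open ball in $\R^3$, and $\mathcal H^2$ for the $2$-dimensional Hausdorff measure. We use Sard's theorem, the area and coarea formulas, and the Sobolev inequality (see \cite[Chapters 3 and 4]{EG15})
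\begin{equation}\label{sob}
\int_{\R^3}|f|^{3/2}\le C\Big(\int_{\R^3}|\nabla f|\Big)^{3/2},\qquad f\in C_c^\infty(\R^3).
\end{equation}

\subsection{Harmonic coordinates and the mass}
Our conventions are those of \cite{DS25}. An asymptotically flat $3$-manifold $(M,g)$ is connected and orientable, with integrable scalar curvature. Outside a compact set it consists of finitely many ends, each identified with the complement of a ball in $\R^3$ so that $\partial^l(g_{jk}-\delta_{jk})=O(|x|^{-\sigma-|l|})$ for $|l|\le2$ and some $\sigma>\frac12$. The mass of an end is
$$m=\lim_{R\to\infty}\frac1{16\pi}\int_{|x|=R}\sum_{j,k}(\partial_jg_{jk}-\partial_kg_{jj})\frac{x^k}{|x|}\,dA.$$
A chosen end determines an exterior region $M_{ext}$ \cite[Lemma 4.1]{HI01}. It has this end as its only end, its boundary is compact, minimal and possibly empty, and its interior is an open subset of $M$. Scalar curvature enters our proof only through the next result.

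\begin{prop}[{\cite[Theorem 1.2 and Section 3.2]{BKKS22}}]\label{bkks}
Let $(M,g)$ be complete and asymptotically flat with nonnegative scalar curvature, and choose an end, of mass $m$. There are smooth harmonic functions $u^1,u^2,u^3$ on $M_{ext}$, with zero normal derivative on $\partial M_{ext}$ and $u^j-x^j=o(|x|)$ at infinity, which satisfy
\begin{equation}\label{mass}
\int_{\{\nabla u^j\ne0\}}\frac{|\nabla^2u^j|^2}{|\nabla u^j|}\dvol_g\le16\pi m.
\end{equation}
In particular $m\ge0$. If $m=0$, then $(M,g)$ is Euclidean space.
\end{prop}

Set
$$\bu:=(u^1,u^2,u^3),\qquad F:=\sum_{j,k}\big(g(\nabla u^j,\nabla u^k)-\delta_{jk}\big)^2.$$
If $\lambda_1,\lambda_2,\lambda_3$ are the squares of the singular values of $d\bu$, then $F=\sum_j(\lambda_j-1)^2$. Hence
\begin{equation}\label{bilip}
(1-\sqrt F)\,g\le\bu^*g_{\Eucl}\le(1+\sqrt F)\,g.
\end{equation}
On $\partial M_{ext}$ the normal vector lies in the kernel of $d\bu$, so $F\ge1$ there. The behavior at infinity is standard:

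\begin{lem}\label{infinity}
The map $\bu:M_{ext}\to\R^3$ is proper, $F$ tends to $0$ at infinity, and every $y\in\R^3$ with $|y|$ large has exactly one preimage.
\end{lem}

\begin{proof}
In the end, $h:=\bu-x$ satisfies $h=o(|x|)$, so $\bu$ is proper. Since $\Delta_gh=O(|x|^{-1-\sigma})$, the interior gradient estimate on $B(x,|x|/2)$ gives $dh\to0$, and thus $F\to0$. Fix a smooth $\chi$ equal to $0$ on $B(0,1)$ and to $1$ outside $B(0,2)$. For large $R$ the map $x\mapsto\chi(x/R)h(x)$ is $\frac12$-Lipschitz on $\R^3$, so $x\mapsto x+\chi(x/R)h(x)$ is a bijection of $\R^3$. This bijection agrees with $\bu$ on $\{|x|\ge2R\}$, and both maps send the rest of their domains to a bounded set. The last claim follows.
\end{proof}

\subsection{The notion of convergence}\label{pmgh}
Let $(E_i,\hat d_{E_i},p_i)$ be pointed connected regions, with their Riemannian volumes (which are the Hausdorff measures of the metrics $\hat d_{E_i}$). They converge to $(\R^3,d_{\Eucl},0)$ in the pointed measured Gromov-Hausdorff topology provided there are Borel maps $f_i:E_i\to\R^3$ with $f_i(p_i)=0$ such that, for every $D>0$, the $\hat d_{E_i}$-balls $\hat B_i$ of center $p_i$ and radius $D$ satisfy:
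\begin{itemize}
\item[(a)] $\sup_{x,y\in\hat B_i}\big|\hat d_{E_i}(x,y)-|f_i(x)-f_i(y)|\big|\to0$;
\item[(b)] $f_i(\hat B_i)\to B(0,D)$ in Hausdorff distance;
\item[(c)] $(f_i)_\sharp(\dvol_{g_i}|_{\hat B_i})$ converges weakly to Lebesgue measure on $B(0,D)$.
\end{itemize}

\section{Inverting the harmonic map outside a small surface}\label{sec3}

In this section $(M,g)$, $m$, $\epsilon$ and $r=m/\epsilon^2$ are as in Theorem \ref{quant}. The \emph{outside} of a closed surface $\Sigma\subset\R^3$ is the closure of the unbounded component of $\R^3\setminus\Sigma$.

\begin{lem}\label{push}
There is a function $\psi\in C_c^\infty(\R^3)$ such that
$$\psi\ge1\ \text{ on }\ \bu(\{F=\epsilon^2\}),\qquad\int_{\R^3}|\nabla\psi|\le Cr^2.$$
\end{lem}

\begin{proof}
The open set $U:=\{F<\frac12\}$ misses $\partial M_{ext}$. By (\ref{bilip}), on $U$ the map $\bu$ is a local diffeomorphism, and $d\bu$ and its inverse are bounded by $C$. Fix once and for all a smooth $\beta:\R\to\R$ with compact support in $(0,2)$ and $\beta(1)=1$, and let $b:=\beta(F/\epsilon^2)$. Since $F\to0$ at infinity, $b$ has compact support in $\{F<2\epsilon^2\}\subset U$. On this support,
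$$|\nabla b|\le C\epsilon^{-2}|\nabla F|\le C\epsilon^{-2}\sqrt F\sum_j|\nabla^2u^j|\le C\epsilon^{-1}\sum_j|\nabla^2u^j|.$$
As $0<|\nabla u^j|\le C$ on $U$, (\ref{mass}) gives $\int_U|\nabla b|^2\dvol_g\le Cr$.

For $y\in\R^3$ define
$$N(y):=\sum_{x\in U\cap\bu^{-1}(y)}b(x)^2,\qquad Q(y):=\sum_{x\in U\cap\bu^{-1}(y)}|\nabla b(x)|^2.$$
The support of $b$ is covered by finitely many open sets on which $\bu$ is a diffeomorphism. A partition of unity then shows that $N,Q\in C_c^\infty(\R^3)$, and that the sums can be differentiated term by term along the local inverses of $\bu$. The Cauchy-Schwarz inequality in each fiber and a change of variables give respectively
$$|\nabla N|\le CN^{1/2}Q^{1/2},\qquad\int_{\R^3}Q\le C\int_U|\nabla b|^2\dvol_g\le Cr.$$
Take $\psi:=N^2$. It is at least $1$ on $\bu(\{F=\epsilon^2\})$, because $b=1$ on $\{F=\epsilon^2\}$. Let $I:=\int|\nabla\psi|$, which is finite. By (\ref{sob}) we have $\int N^3\le CI^{3/2}$, and so
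$$I\le C\int N^{3/2}Q^{1/2}\le C\Big(\int N^3\Big)^{1/2}\Big(\int Q\Big)^{1/2}\le CI^{3/4}r^{1/2}.$$
Therefore $I\le Cr^2$.
\end{proof}

\begin{prop}\label{invert}
There are a closed surface $\Sigma\subset\R^3$ with $\Area(\Sigma)\le Cr^2$ and an open set $V\subset\R^3$ containing the outside of $\Sigma$, such that
$$\Omega:=\{F\le\epsilon^2\}\cap\bu^{-1}(V)$$
is open in $M$ and $\bu:\Omega\to V$ is a diffeomorphism.
\end{prop}

\begin{proof}
By the coarea formula and Sard's theorem, $\psi$ has a regular value $s\in(0,1)$ for which $\Sigma:=\{\psi=s\}$ has area at most $\int|\nabla\psi|\le Cr^2$. Let $V$ be the unbounded component of $\{\psi<1\}$. The outside of $\Sigma$ is connected and unbounded, and $\psi\le s$ on it, so it lies in $V$.

Since $V$ misses $\bu(\{F=\epsilon^2\})$, we have $\Omega=\{F<\epsilon^2\}\cap\bu^{-1}(V)$. So $\Omega$ is open and $\bu:\Omega\to V$ is a local diffeomorphism. This map is also proper, because $\bu$ is proper on the closed set $\{F\le\epsilon^2\}$. The number of preimages is therefore constant on the connected set $V$. By Lemma \ref{infinity} it equals $1$ near infinity.
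\end{proof}

\section{Visibility and convergence of the length metrics}\label{sec4}

The outside of $\Sigma$ may have long winding fingers, so its length metric can be far from Euclidean. The following general statement about $\R^3$ removes them.

\begin{prop}\label{eucl}
Let $\ell>0$, let $\Sigma\subset\R^3$ be a closed surface with $\Area(\Sigma)\le\ell^2/8$, and let $V$ be an open set containing the outside of $\Sigma$. Then there is a region $Y\subset V$ with bounded complement such that $\Area(\partial Y)\le C\ell^2$, $\Vol(\R^3\setminus Y)\le\ell^3$, and
$$\hat d_Y(x,y)\le|x-y|+14\ell\quad\text{for all }x,y\in Y.$$
\end{prop}

By scaling we may take $\ell=1$. We first find an open set with these properties, and then smooth it.

\begin{lem}\label{visible}
Let $\Sigma\subset\R^3$ be a closed surface with $\Area(\Sigma)\le\frac18$. There is an open set $A\subset\R^3\setminus\Sigma$ with bounded complement such that $\mathcal H^2(\partial A)\le\frac12$, $\Vol(\R^3\setminus A)\le\frac38$, and
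$$\hat d_A(x,y)\le|x-y|+10\quad\text{for all }x,y\in A.$$
\end{lem}

\begin{proof}
Let $B:=B(0,1)$. Define the set of vectors hidden from $x$, and the set of good points, by
$$H_x:=\{w\in B:[x,x+w]\cap\Sigma\ne\emptyset\},\qquad G:=\{x\in\R^3:\Vol(H_x)\le\tfrac13\Vol(B)\}.$$
The set $G$ misses $\Sigma$, and contains every point at distance at least $1$ from $\Sigma$. For fixed $w\in B$, the set $\{x:w\in H_x\}$ is the image of $\Sigma\times[0,1]$ under $(z,t)\mapsto z-tw$, so its volume is at most $\Area(\Sigma)$. By Fubini's theorem $\int_{\R^3}\Vol(H_x)\,dx\le\frac18\Vol(B)$, and hence
$$\Vol(\R^3\setminus G)\le\tfrac38.$$

On $\R^3\setminus\Sigma$, the function $\rho:=\min\{2,\hat d_{\R^3\setminus\Sigma}(\cdot,G)\}$ is locally $1$-Lipschitz and vanishes on $G$. By the coarea formula,
$$\int_1^2\mathcal H^2(\{\rho=t\})\,dt\le\Vol(\{1<\rho<2\})\le\tfrac38.$$
Choose $t\in(1,2)$ with $\mathcal H^2(\{\rho=t\})\le\frac38$, and set $A:=\{\rho<t\}$. This set is open and contains $G$. Its boundary lies in $\Sigma\cup\{\rho=t\}$, so $\mathcal H^2(\partial A)\le\frac12$. A path of length less than $t$ which starts in $G$ and avoids $\Sigma$ stays in $A$. Consequently:
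\begin{itemize}
\item[(i)] every point of $A$ is joined to $G$ by a path in $A$ of length less than $2$;
\item[(ii)] $[x,x+w]\subset A$ whenever $x\in G$ and $w\in B\setminus H_x$.
\end{itemize}

Let $x,y\in G$ be distinct, and let $H$ be the set of $w\in B$ for which $[x+w,y+w]$ meets $\partial A$. Let $\Pi$ be the orthogonal projection onto $(y-x)^\perp$. For $w\in H$, the point $\Pi(w)$ belongs to $\Pi(\partial A)-\Pi(x)$, a planar set of area at most $\frac12$. Each fiber of $\Pi$ meets $B$ in length at most $2$, so
$$\Vol(H)\le1<\tfrac13\Vol(B).$$
Thus $H_x$, $H_y$ and $H$ do not cover $B$. Pick $w\in B$ outside all three. By (ii), the segments $[x,x+w]$ and $[y+w,y]$ lie in $A$. So does $[x+w,y+w]$, which starts in $A$ and misses $\partial A$. This proves $\hat d_A(x,y)\le|x-y|+2$ for $x,y\in G$. For arbitrary $x,y\in A$, (i) now gives
\[\hat d_A(x,y)\le2+\big((|x-y|+4)+2\big)+2=|x-y|+10.\qedhere\]
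\end{proof}

To smooth $A$, we use the familiar method of covering its boundary by small balls.

\begin{lem}\label{smooth}
Let $A\subset\R^3$ be open, with $\partial A$ compact and $\mathcal H^2(\partial A)\le\frac12$. For any $\eta>0$ there is a region $Y\supset A$ with $\Area(\partial Y)\le C$, every point of which is joined to $A$ by a path in $Y$ of length less than $\eta$.
\end{lem}

\begin{proof}
By compactness and the definition of $\mathcal H^2$, we can cover $\partial A$ by balls $B(x_j,s_j)$, $1\le j\le n$, with $x_j\in\partial A$, $s_j<\eta/8$ and $\sum s_j^2\le C$. Starting from $K_0=\emptyset$, we build compact regions $K_1\subset\dots\subset K_n$. Given $K_{j-1}$, use Sard's theorem to choose a closed ball $B_j$, of center $x_j$ and radius in $(s_j,2s_j)$, whose boundary is transverse to $\partial K_{j-1}$. Near the compact curve $\Gamma=\partial K_{j-1}\cap\partial B_j$, the complement of $K_{j-1}\cup B_j$ is, in suitable coordinates, the product of $\Gamma$ with a quadrant. Cut off the tip of the quadrant along a fixed smooth convex arc merging into its two sides, scaled by $\tau>0$. Let $K_j$ be the union of $K_{j-1}\cup B_j$ with the product of $\Gamma$ and this tip. This rounding changes the boundary area by $O(\tau)$, and each added point is joined radially to $\Gamma$ by a path in $K_j$ of length $O(\tau)$. For small $\tau$, these paths are shorter than $\eta/(2n)$ and
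$$\Area(\partial K_j)\le\Area(\partial K_{j-1})+16\pi s_j^2.$$

Let $Y:=A\cup K_n$. Since $\partial A$ lies in the interior of $K_n$, the set $Y$ is closed and contains $\overline A$ in its interior. Away from $\overline A$ it coincides with $K_n$. So $Y$ is a region with $\partial Y\subset\partial K_n$, and $\Area(\partial Y)\le16\pi\sum s_j^2\le C$. Finally, each point of $K_n$ is joined to some $B_j$ by a path in $K_n$ shorter than $\eta/2$, and $B_j$ meets $A$ and has diameter less than $\eta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eucl}]
Let $\ell=1$. The set $A$ of Lemma \ref{visible} is connected, unbounded and disjoint from $\Sigma$. So $\overline A$ lies in the outside of $\Sigma$, and has positive distance from the compact set $\R^3\setminus V$. Apply Lemma \ref{smooth} with $\eta\le1$ smaller than this distance. Then $A\subset Y\subset V$, the area and volume bounds hold, and $\hat d_Y(x,y)\le|x-y|+10+4\eta$ for all $x,y\in Y$.
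\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Take $\Sigma$, $V$, $\Omega$ from Proposition \ref{invert}, and let $Y\subset V$ be given by Proposition \ref{eucl} with $\ell$ a large universal multiple of $r$. Set
$$E:=\{F\le\epsilon^2\}\cap\bu^{-1}(Y)\subset\Omega.$$
This set is closed in $M_{ext}$ and misses $\partial M_{ext}$, so it is closed in $M$. It contains the end by Lemma \ref{infinity}. The diffeomorphism $\bu:\Omega\to V$ carries $E$ onto $Y$, so $E$ is a region. Property (1) follows from (\ref{bilip}), and implies $\Area(\partial E)\le2\Area(\partial Y)$. Properties (2) and (3) now follow from Proposition \ref{eucl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m_i:=m(g_i)$. When $m_i=0$, the manifold is Euclidean by Proposition \ref{bkks} and we take $Z_i=\emptyset$. So assume $m_i>0$ for all $i$. If no function $\xi$ is given, let $\xi(x)=x$. Apply Theorem \ref{quant} with
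$$\epsilon_i:=\min\big\{\tfrac12,\,(m_i+\xi(m_i))^{1/8}\big\},\qquad r_i:=m_i/\epsilon_i^2,$$
to get $\bu_i:E_i\to Y_i$, and set $Z_i:=M_i\setminus E_i$. Then $\epsilon_i\to0$. For large $i$ we have $r_i\le m_i^{3/4}\to0$ and
$$\Area(\partial Z_i)\le Cr_i^2\le\frac{Cm_i^2}{\xi(m_i)^{1/2}}\le\frac{m_i^2}{\xi(m_i)}.$$

It remains to check conditions (a)--(c) of Section \ref{pmgh}. Given $p_i\in E_i$, let $f_i:=\bu_i-\bu_i(p_i)$. By (1) and (3) of Theorem \ref{quant}, for all $x,y\in E_i$,
$$\frac{|f_i(x)-f_i(y)|}{\sqrt{1+\epsilon_i}}\le\hat d_{E_i}(x,y)\le\frac{|f_i(x)-f_i(y)|+Cr_i}{\sqrt{1-\epsilon_i}}.$$
Fix $D>0$. These inequalities give (a), and show that for some $\delta_i\to0$,
$$f_i(E_i)\cap B(0,D-\delta_i)\subset f_i(\hat B_i)\subset B(0,D+\delta_i).$$
The complement of $f_i(E_i)$ has volume at most $Cr_i^3$, so the radii of the balls it contains tend to $0$. This gives (b). It also follows that the symmetric difference of $f_i(\hat B_i)$ and $B(0,D)$ has volume tending to $0$. The measure in (c) is carried by $f_i(\hat B_i)$, where its density lies between $(1+\epsilon_i)^{-3/2}$ and $(1-\epsilon_i)^{-3/2}$. Hence it converges to Lebesgue measure on $B(0,D)$ in total variation, which proves (c).
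\end{proof}

\end{document}
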